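# Deciding Stackless Validation for Recursive DTDs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depth-register automata read a streamed tree using a finite control and finitely many registers that store depths, but no stack. We determine which DTDs they can validate, for both the XML-style and the JSON-style encoding of trees. The criterion is decidable in polynomial time for deterministic content models and PSPACE-complete for regular expressions. It implies that restricted automata suffice for DTDs, as Barloy, Murlak and Paperman conjectured for all regular tree languages. We also show that no decidable criterion exists for arbitrary regular tree languages in the XML-style encoding. Our lower bounds use a notion of alignment from the verification of hyperproperties of recursive programs.

## 1 Introduction

Tree-structured documents usually arrive as streams of opening and closing tags and have to be checked against a schema, such as a document type definition (DTD). The standard algorithm uses a stack as high as the document is deep. Segoufin and Vianu [13] asked when the stack can be avoided if the stream is known to be well-formed. They considered finite automata, which are very weak for this task. For example, no finite automaton validates the DTD $r \to a,\ a \to a^*$, because it cannot tell when it is back at the root.

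Barloy, Murlak and Paperman [2] therefore introduced *depth-register automata*, which can store the current depth in a register and compare it with later depths. They call the tree languages recognised by these automata *stackless*. Their main result is an effective characterisation of the stackless languages among those that require some branch, or every branch, to belong to a regular set of words. Such languages do not constrain the order of siblings, which is a main purpose of a DTD. To our knowledge, no characterisation was known for DTDs in general or for regular tree languages. The same authors conjectured that for regular tree languages it suffices to use *restricted* automata, which never keep a depth greater than the current one.

The difficulty lies in the lower bounds. Counting configurations is not enough, since there are DTDs that can be validated with logarithmic memory and yet are not stackless. Ordinary pumping is not enough either. An unrestricted automaton can compare the depths of distant nodes, so pumping one branch changes its run on other branches.

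In this paper, we overcome both obstacles with a method that resembles an idea of Gutsfeld, Müller-Olm and Ohrem [7]. To model check hyperproperties of pushdown systems, they inspect traces only at selected positions (*mumbling*). They also require the stretches skipped in between to have the same numbers of unmatched returns and calls (*well-alignedness*), so that one stack can serve all traces. To fool an automaton, we inspect a run only at the ends of copies of a specially chosen subtree, the *pad*. At these positions, the automaton behaves like a finite permutation automaton, apart from some registers that point far away. Those registers cannot distinguish well-aligned inputs. Our contributions are as follows:

- We define *local validity*, a relaxation of validity that a restricted automaton can check (Section 3).
- We show that pads exist for every depth-register automaton (Section 4).
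- We prove that a DTD is stackless iff all its locally valid trees are valid. This settles the decision problem and the conjecture of [2] for all DTDs (Section 5).
- We prove that stacklessness is undecidable for regular tree languages (Section 6).

## 2 Preliminaries

We first fix our notation and recall the one external result needed in Section 6.

**Trees and encodings.** Trees are finite, ordered and labelled by a finite alphabet $\Sigma$. We write $\ell(v)$ for the label of a node $v$. The *markup encoding* of a tree with root label $a$ consists of the opening tag $a$, the encodings of the immediate subtrees, and the closing tag $\bar a$. The *term encoding* replaces all closing tags by a single symbol. Up to Section 5, we fix either encoding and identify trees with their encodings.

**Profiles.** Cancelling matched pairs of tags in a word $w$ leaves $i$ closing tags followed by $j$ opening tags. Following [7], we call $(i,j)$ the *profile* of $w$, and we call words with equal profiles *aligned*. Aligned words cause the same change of depth, $\mathit{net}(w) = j-i$.

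**DTDs.** A DTD $D$ consists of a root label $r \in \Sigma$ and, for each $a \in \Sigma$, a regular *content model* $L_a \subseteq \Sigma^*$. A node $v$ is *correct* if the labels of its children form a word of $L_{\ell(v)}$. A tree is *correct* if all its nodes are, and *valid* if in addition its root label is $r$. We assume that every label occurs in a valid tree. Unless there is no valid tree at all, this can be achieved in polynomial time by deleting labels.

We write $a \to b$ if $b$ occurs in a word of $L_a$. The strongly connected components of this graph are the *components* of $D$. The *height* of $D$ is the largest number of components met by a path in the graph.

**Contexts.** A *$(b,a)$-context* is a tree with root label $b$ and a distinguished leaf labelled $a$, the *hole*, in which all other nodes are correct. We represent it by the pair $(x,y)$ of words before and after the hole, its *left word* and its *right word*. The context $(\varepsilon,\varepsilon)$ is *trivial*. A $(b,a)$-context exists iff $b \to^* a$.

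A word $m$ is an *$a$-bridge* if there is a tree $x \,\square\, m \,\square\, y$ with root label $a$ and two holes labelled $a$ in which all other nodes are correct. Plugging contexts into the two holes shows:

(B) If $m$ is an $a$-bridge, $y'$ is a right word of an $(a,a)$-context and $x'$ is a left word of an $(a,a)$-context, then $y'mx'$ is an $a$-bridge.

**Depth-register automata.** A depth-register automaton (DRA) [2] has a finite set $Q$ of states, an initial state, a set of accepting states, a finite set $\Xi$ of registers and a deterministic transition function. It only ever compares a stored depth with the current depth. We therefore describe a register by its *offset*, the stored depth minus the current depth.

A *configuration* is a pair in $Q \times \mathbb{Z}^\Xi$. In the initial configuration $\kappa_0$, all offsets are $0$. On reading a tag $\theta$, the automaton subtracts $\mathit{net}(\theta)$ from all offsets. Depending on its state, on $\theta$ and on the signs of the new offsets, it then chooses a new state and a set of registers to *load*, whose offsets become $0$. We write $\kappa w$ for the configuration reached from $\kappa$ by reading $w$.

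A DRA is *restricted* if each transition loads all registers with a positive offset. It *recognises* a tree language if it accepts exactly those encodings of trees that belong to the language. Its behaviour on other words is irrelevant. A language is *stackless* if some DRA recognises it, and a DTD is stackless if its set of valid trees is.

**Finite quotients of groups.** We use Slobodskoi's theorem in the form given by Bridson and Wilton.

**Proposition 2.1** ([14], [3, Theorem 2.1]). *There is a finitely presented group $\Pi$ for which it is undecidable whether a given word in the generators and their inverses has a non-trivial image in some finite quotient of $\Pi$.*

## 3 Local Validity

In this section, we describe the part of a DTD that can be checked without a stack. Section 3.1 gives the definition, Section 3.2 discusses examples, and Section 3.3 constructs the automaton.

### 3.1 Definition of Local Validity

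A path in a valid tree changes component only boundedly often, so an automaton can afford a register for each change. Inside a component, it forgets what it knew about a node when it descends into a child. It can then only check the segments between such children.

For a component $C$ and $a \in C$, let $O = \Sigma \setminus C$ and define the regular languages

$$
\begin{aligned}
\mathit{Ini}(a) &= \{w \in O^*C \mid w \text{ is a prefix of a word of } L_a\},\\
\mathit{Fin}(a) &= \{w \in CO^* \mid w \text{ is a suffix of a word of } L_a\},\\
\mathit{Mid}(C) &= \{w \in CO^*C \mid w \text{ is a factor of a word of } L_c \text{ for some } c \in C\}.
\end{aligned}
$$

A child is *inner* if its label lies in the component of its parent's label. All other nodes, including the root, are *top* nodes.

In the term encoding, an automaton does not see which label is being closed. We model its guesses by an *exit labelling* $e$. This assigns to each node $v$ a label $e(v)$ in the component of $\ell(v)$, such that $e(v)=\ell(v)$ for top nodes and for nodes without inner children. In the markup encoding, we require $e = \ell$.

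**Definition 3.1 (Local validity).** A tree with root label $r$ is *locally valid* if it has an exit labelling $e$ such that every node $v$ satisfies the following conditions. Let $C$ be the component of $\ell(v)$, let $v_1,\dots,v_n$ be the inner children of $v$, and let $u_0\,\ell(v_1)\,u_1 \cdots \ell(v_n)\,u_n$ be the labels of all its children.

- (L0) If $n = 0$, then $u_0 \in L_{\ell(v)}$.
- (L1) If $n \geq 1$, then $u_0\,\ell(v_1) \in \mathit{Ini}(\ell(v))$, $\;e(v_i)\,u_i\,\ell(v_{i+1}) \in \mathit{Mid}(C)$ for $1 \leq i<n$, and $e(v_n)\,u_n \in \mathit{Fin}(e(v))$.

A DTD is *local* if every locally valid tree is valid.

Conversely, every valid tree is locally valid, as witnessed by $e=\ell$.

### 3.2 Example DTDs

The DTD $r \to a,\ a \to a^*$ from the introduction is local in both encodings.

The encodings can also differ. Consider $a \to \varepsilon + (a+b)p$ and $b \to \varepsilon + (a+b)q$, where $p$ and $q$ label leaves and $a$ is the root label. This DTD is local in the markup encoding. It is not local in the term encoding, where an inner node labelled $a$ may have the children $aq$ and the exit label $b$.

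Finally, consider the markup encoding and the DTD with root label $a$ and rules

$$a \to bcd, \qquad a' \to bf, \qquad a'' \to fd, \qquad z \to \varepsilon + a + a' + a'' \quad (z \in \{b,c,d,f\}).$$

It has a single component. The only error that a locally valid tree can contain is a node labelled $a$ with the children $bfd$. The number of these errors is the number of factors $\bar b f$ minus the number of opening tags $a'$. A validator can maintain this difference and reject as soon as it is positive. The difference never drops below the negated depth, so logarithmically many bits in the depth suffice. Nevertheless, the DTD is not local, and we will see that it is therefore not stackless.

### 3.3 An Automaton for Local Validity

Let $h$ be the height of $D$. The automaton keeps in its state a list of at most $h$ *frames*, one for each open top node. Register $j$ stores the depth of the $j$-th of these nodes. A frame contains:

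- the label of its top node, whose component we call $C$;
- an *anchor*, which is either the label of the node of this frame that was opened last, or the set $B \subseteq C$ of possible exit labels of the inner child that was closed last, whichever event is more recent;
- the word $u$ of labels of the non-inner children read since that event.

The word $u$ is stored by its image in a finite monoid that recognises all content models and all languages $\mathit{Ini}$, $\mathit{Mid}$ and $\mathit{Fin}$.

The first tag must be $r$ and creates the first frame. Every later tag is processed in the last frame, and the automaton rejects if a check fails.

1. *Opening tag $b \in C$.* If the anchor is a label $a$, check $ub \in \mathit{Ini}(a)$. If it is a set $B$, check $b'ub \in \mathit{Mid}(C)$ for some $b' \in B$. Set the anchor to $b$ and $u$ to $\varepsilon$.
2. *Opening tag $b \notin C$.* Check that $b$ is reachable from $C$. Append $b$ to $u$, add a frame with anchor $b$ and empty word, and load its register.
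3. *Closing tag.* If the anchor is a label $a$, check $u \in L_a$ and let $B' = \{a\}$. If it is a set $B$, let $B' = \{a' \in C \mid b'u \in \mathit{Fin}(a') \text{ for some } b' \in B\}$. In the markup encoding, intersect $B'$ with the label of the tag. Check $B' \neq \emptyset$. If the register of the frame has a positive offset, its top node has just been closed. In that case, check that the label of this node is in $B'$ and remove the frame. Otherwise, set the anchor to $B'$ and $u$ to $\varepsilon$.

The automaton accepts when the first frame has been removed. Registers that belong to no remaining frame are loaded in every step, so the automaton is restricted.

**Lemma 3.2.** *The locally valid trees are recognised by a restricted DRA with $h$ registers.*

*Proof.* The reachability check in rule 2 holds in every locally valid tree, and it bounds the number of frames by $h$. Condition (L0) and the $\mathit{Ini}$ conditions are checked directly.

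The exit label of a node occurs in at most two of the remaining conditions: its own $\mathit{Fin}$ condition, and one $\mathit{Mid}$ or $\mathit{Fin}$ condition of its parent. These conditions thus form disjoint chains. Each chain starts at a node without inner children, ascends from last inner children to their parents, and ends in a $\mathit{Mid}$ condition or at a top node. The anchor sets contain exactly the exit labels consistent with the part of the chain read so far, and rules 1 and 3 test the end of the chain. Hence, all checks succeed iff a suitable exit labelling exists. ∎

## 4 Observing Runs at Pads

We now develop the tool for our lower bounds. Throughout this section, we fix a DRA, which need not be restricted.

### 4.1 Distant Registers and Aligned Words

We extend configurations by allowing the offsets $+\infty$ and $-\infty$. An infinite offset keeps its value until its register is loaded. We give $\mathbb{Z} \cup \{\pm\infty\}$ the order topology. The extended configurations then form a countable compact metrisable space.

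A configuration $\rho$ is *$n$-close* to $\kappa$ if it has the same state, agrees with all finite offsets of $\kappa$, has an offset $>n$ where $\kappa$ has $+\infty$, and has an offset $<-n$ where $\kappa$ has $-\infty$. These sets form a neighbourhood basis of $\kappa$.

**Lemma 4.1.** *Let $\rho$ be $n$-close to $\kappa$, and let $w,w'$ be words of length at most $n$.*

1. *The runs on $w$ from $\rho$ and from $\kappa$ take the same transitions.*
2. *If $w$ and $w'$ are aligned and $\kappa w = \kappa w'$, then $\rho w = \rho w'$.*

*Proof.* Part 1 follows by induction along $w$. A register that is finite in $\kappa$ or has already been loaded has the same offset in both runs. Any other register has the same sign in both runs, since its offset has moved by at most $n$.

For part 2, the states of $\rho w$ and $\rho w'$ agree by part 1. Consider a register $\xi$. If its offset in $\kappa w = \kappa w'$ is finite, it has this offset in $\rho w$ and $\rho w'$ as well. Otherwise, neither word loads $\xi$. Its offset in $\rho$ is then decreased by $\mathit{net}(w) = \mathit{net}(w')$ in both runs. ∎

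By part 1, the map $\kappa \mapsto \kappa w$ is continuous. Moreover, the set of configurations from which $w$ loads a given register is both open and closed.

### 4.2 Existence of Pads

A *context system* consists of a non-empty set $\mathcal{T}$ of words and a set $\mathcal{C}$ of pairs of words with the following properties:

- $(\varepsilon,\varepsilon) \in \mathcal{C}$, and $(x,y),(x',y') \in \mathcal{C}$ implies $(xx',y'y) \in \mathcal{C}$;
- $x\mathcal{T}y \subseteq \mathcal{T}$ for all $(x,y) \in \mathcal{C}$;
- $\mathit{net}(x) > 0$ for some $(x,y) \in \mathcal{C}$.

The first components of the pairs in $\mathcal{C}$ are the *left words* of the system. They form a monoid.

**Lemma 4.2 (Pad lemma).** *Let $(\mathcal{T},\mathcal{C})$ be a context system. Let $R$ be a non-empty set of configurations with finite offsets such that $Rx \subseteq R$ for all left words $x$. Then there are a word $P \in \mathcal{T}$ and a non-empty set $K$ of extended configurations such that $S = KP$ is finite and:*

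1. *$KxP = S$ for every left word $x$;*
2. *if $x$ and $xPm$ are left words, then $mP$ permutes $S$;*
3. *if $w,w'$ are aligned and $\kappa w = \kappa w'$ for some $\kappa \in K$, then $\rho w = \rho w'$ for some $\rho \in R$.*

*Proof.* Call a subset $K$ of the closure $\overline R$ *invariant* if it is non-empty and closed and satisfies $Kx \subseteq K$ for all left words $x$. By continuity, $\overline R$ is invariant. Let $I(K)$ be the set of registers that are infinite in all configurations of $K$. We fix an invariant set $K$ for which $I(K)$ is maximal. Since $K \subseteq \overline R$, part 3 follows from Lemma 4.1.

**Claim.** *For all $\kappa \in K$ and $\xi \notin I(K)$, some left word loads $\xi$ when read from $\kappa$.*

Suppose not. Let $K'$ be the set of configurations in $K$ from which no left word loads $\xi$. This set contains $\kappa$, is closed, and is mapped into itself by left words. Let $K'' \subseteq K'$ consist of the configurations in which $\xi$ is infinite. This set is also closed and mapped into itself by left words.

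Take a left word $z$ with $\mathit{net}(z)>0$. The offset of $\xi$ in $\kappa z^n$ is infinite or tends to $-\infty$, so a cluster point of this sequence lies in $K''$. Thus, $K''$ is invariant and $I(K'') \supseteq I(K) \cup \{\xi\}$. This contradicts maximality and proves the claim.

Say that a word *settles* $\kappa$ if, read from $\kappa$, it loads every register outside $I(K)$. By applying the claim repeatedly, every $\kappa \in K$ is settled by some left word. Enumerate $K$ as $\kappa_1,\kappa_2,\dots$, with repetitions if $K$ is finite. Let $z_0=\varepsilon$ and $z_i = z_{i-1}x_i$, where $x_i$ is a left word that settles $\kappa_i z_{i-1}$. The sets of configurations settled by $z_1, z_2, \dots$ are open and increasing, and they cover $K$. By compactness, a single $z_i$ settles all of $K$.

In $Kz_i$, the registers in $I(K)$ are infinite, and all other offsets have absolute value at most $|z_i|$. Hence, $Kz_i$ is finite. So is $Kz_iTy$ for $(z_i,y) \in \mathcal{C}$ and $T \in \mathcal{T}$. We can therefore choose $P \in \mathcal{T}$ such that $S=KP$ is finite and of minimal size.

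For $(x,y) \in \mathcal{C}$, we have $KxP \subseteq KP$ and

$$|KP| \leq |KxPy| \leq |KxP|,$$

which proves part 1. For part 2, applying part 1 twice gives $SmP = (KxP)mP = K(xPm)P = S$. A surjective map of a finite set to itself is a permutation. ∎

We call $P$ a *pad*. Part 2 describes the run between consecutive observation points, and part 3 transfers equalities from extended configurations back to actual runs.

## 5 Stackless DTDs

In this section, we show that only local DTDs are stackless. In Section 5.1, we cut an invalid tree into pieces each of which occurs in a valid tree. In Section 5.2, we use these pieces to fool a given automaton. Section 5.3 derives the characterisation and its complexity.

### 5.1 Cutting an Error into Correct Pieces

**Lemma 5.1.** *If $D$ is not local, there are a label $a$ and words $m_0,\dots,m_k$ with $k \geq 1$ such that:*

1. *$m_0$ is the left word of a non-trivial $(a,a)$-context, $m_k$ is the right word of an $(a,a)$-context, and $m_1,\dots,m_{k-1}$ are $a$-bridges;*
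2. *for all trees $T_1,\dots,T_k$ with root label $a$, the word $m_0T_1m_1 \cdots T_km_k$ is an incorrect tree with root label $a$.*

*Proof.* Fix a locally valid tree with exit labelling $e$ and an incorrect node $v$. By (L0), $v$ has an inner child. Let $v^*$ be the lowest top node among $v$ and its ancestors, let $a = \ell(v^*)$, and let $C$ be the component of $a$. The *region* consists of the nodes reachable from $v^*$ through inner children only. It contains $v^*$ and $v$.

We modify the subtree at $v^*$ in two ways. First, the subtree at each non-inner child of a region node is replaced by a correct tree with the same root label. Second, the subtree at each region node without inner children, say with label $b$, is replaced by a $(b,a)$-context. Let $m_0\,\square\,m_1 \cdots \square\,m_k$ be the result. The labels of $v$ and of its children are unchanged, which proves part 2.

For part 1, we show two statements for every region node $v'$ and its modified subtree:

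- (i) the word before the first hole is the left word of an $(\ell(v'),a)$-context;
- (ii) the word after the last hole is the right word of an $(e(v'),a)$-context.

We use induction on the height of $v'$. If $v'$ had no inner children, both statements hold by construction, since $e(v') = \ell(v')$. Otherwise, name its children as in (L1).

For (i), extend $u_0\,\ell(v_1)$ on the right to a word of $L_{\ell(v')}$. Keep the trees for $u_0$, use the context obtained inductively for $v_1$, and put correct trees at the added positions. For (ii), extend $e(v_n)\,u_n$ on the left to a word of $L_{e(v')}$ and proceed symmetrically. The final closing tag is the right one because either $e(v')=\ell(v')$ or closing tags carry no labels.

Applying (i) and (ii) to $v^*$ gives the assertions about $m_0$ and $m_k$. The context for $m_0$ is non-trivial because $v^*$ has an inner child.

Any other $m_j$ lies between the last hole below an inner child $v_i$ of a region node and the first hole below the next inner child $v_{i+1}$. By (ii) and (i), it consists of the right word of an $(e(v_i),a)$-context, correct trees for $u_i$, and the left word of an $(\ell(v_{i+1}),a)$-context. By (L1), $e(v_i)\,u_i\,\ell(v_{i+1})$ is a factor of a word of $L_c$ for some $c \in C$. Completing this factor with correct trees yields a tree with root label $c$ and two holes separated by $m_j$. Plugging it into an $(a,c)$-context shows that $m_j$ is an $a$-bridge. ∎

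### 5.2 Fooling the Automaton

If there is only one hole, a counting argument applies. If there are several, each piece of the incorrect tree permutes the configurations observed at pads. We then repeat the error until its effect cancels.

**Lemma 5.2.** *A DTD that is not local is not stackless.*

*Proof.* Assume that a DRA recognises the valid trees, and take $a$ and $m_0,\dots,m_k$ from Lemma 5.1.

**Case $k=1$.** There are $(a,a)$-contexts $(x_1,y_1)$ and $(x_2,y_2)$ with $x_1=m_0$ and $y_2=m_1$. The unmatched opening tags of $x_1$ fit the unmatched closing tags of both $y_1$ and $y_2$, and those of $x_2$ fit $y_2$. Hence, those of $x_2$ fit $y_1$ as well. So $x_iTy_j$ is a tree with root label $a$ for all $i,j$ and all trees $T$ with root label $a$.

Fix a correct tree $T$ with root label $a$ and an $(r,a)$-context $(p,s)$. For $\sigma \in \{1,2\}^n$, let $x_\sigma = x_{\sigma_1} \cdots x_{\sigma_n}$ and $y_\sigma = y_{\sigma_n} \cdots y_{\sigma_1}$. If $\sigma \neq \tau$, we may assume that $\sigma_i=1$ and $\tau_i=2$ for some $i$. Then $p\,x_\tau T y_\tau\,s$ is valid, while $p\,x_\sigma T y_\tau\,s$ is an invalid tree by Lemma 5.1(2).

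The $2^n$ configurations $\kappa_0\,p\,x_\sigma$ are therefore distinct. Their offsets are bounded by $O(n)$, so there are only $O(n^{|\Xi|})$ of them. This is a contradiction for large $n$.

**Case $k \geq 2$.** The correct trees with root label $a$ and the $(a,a)$-contexts form a context system. Let $R$ consist of the configurations $\kappa_0\,p$ for all $(r,a)$-contexts $(p,s)$. Lemma 4.2 provides $P$, $K$ and $S$.

If $x' \,\square\, m' \,\square\, y'$ witnesses that $m'$ is an $a$-bridge, then $x'$ and $x'Pm'$ are left words. By Lemma 4.2(2), $m'P$ thus permutes $S$ for every $a$-bridge $m'$.

Let $m = m_1$, and let $x \,\square\, m \,\square\, y$ witness that it is an $a$-bridge. Let $E = m_0Pm_1 \cdots Pm_k$, which is an incorrect tree. For $T \in \{P,E\}$, define $g_T = m\,x\,T\,m\,x\,P$. We have

$$g_P = (mxP)(mxP), \qquad g_E = (mxm_0P)(m_1P) \cdots (m_{k-1}P)(m_kmxP).$$

By (B), every factor in parentheses is an $a$-bridge followed by $P$. Hence, both $g_P$ and $g_E$ permute $S$. Let $n = |S|!$ and

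$$Z_T = (xPm\,xTm)^n\,xPmP\,y^{2n+1} = xP\;g_T^{\,n}\;mP\,y^{2n+1}.$$

The first expression shows that $Z_T$ is a tree with root label $a$, obtained by nesting $2n+1$ copies of $x \,\square\, m \,\square\, y$. The tree $Z_P$ is correct and the tree $Z_E$ is not.

Now let $\kappa \in K$. Then $\kappa xP \in S$ by Lemma 4.2(1), and $g_T^{\,n}$ is the identity on $S$. The second expression therefore gives $\kappa Z_P = \kappa Z_E$. Both words have the profile $(0,0)$. By Lemma 4.2(3), there is an $(r,a)$-context $(p,s)$ with $\kappa_0\,p\,Z_P = \kappa_0\,p\,Z_E$. The automaton thus gives the same answer on the valid tree $pZ_Ps$ and the invalid tree $pZ_Es$, a contradiction. ∎

### 5.3 Characterisation and Complexity

Lemmas 3.2 and 5.2 together yield our main result.

**Theorem 5.3.** *For a DTD $D$ of height $h$ and either encoding, the following are equivalent:*

1. *$D$ is stackless;*
2. *$D$ is local;*
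3. *the valid trees are recognised by a restricted DRA with $h$ registers.*

In particular, the conjecture of [2] holds for all DTDs. It remains to decide locality. The XML standard requires content models to be deterministic expressions, and these translate to deterministic finite automata in polynomial time [4].

**Theorem 5.4.** *For either encoding, it is decidable whether a DTD is stackless. The problem is in PTIME if the content models are given by deterministic finite automata, and it is PSPACE-complete if they are given by regular expressions.*

*Proof.* Call $(\ell(v),e(v))$ the *type* of a node $v$. Definition 3.1 says that the root has type $(r,r)$, and that the types of the children of a node of type $(a,a')$ form a word of a certain language $W_{a,a'}$. A nondeterministic automaton of polynomial size for $W_{a,a'}$ is obtained by chaining automata for $L_a$, $\mathit{Ini}$, $\mathit{Mid}$ and $\mathit{Fin}$.

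The usual productivity and reachability computations remove, in polynomial time, all types that occur in no locally valid tree. Afterwards, every remaining word of $W_{a,a'}$ occurs at some node of a locally valid tree. Hence, $D$ is local iff the projection of each $W_{a,a'}$ to first components is contained in $L_a$. These inclusions can be tested in polynomial time if $L_a$ is given by a deterministic automaton, and in polynomial space in general.

For hardness, we reduce from universality of a regular expression $F$ over $\{0,1\}$, which is PSPACE-hard [11]. We may assume that $F$ denotes a non-empty language. Take the root label $a$, the leaf labels $p,q,0,1$, and the rule

$$a \to \varepsilon + p\,a\,F + q\,a\,(0+1)^*.$$

In both encodings, local validity allows exactly the children $\varepsilon + (p+q)\,a\,(0+1)^*$ below $a$. The DTD is thus local iff $F$ is universal. ∎

## 6 Regular Tree Languages

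The proof of Lemma 5.2 relies on repeating an error. A regular tree language can prevent this by allowing a certain symbol only once, and the permutations induced at pads then carry information. In this section, we exploit this to prove undecidability. We use the markup encoding throughout.

A *triangular system* consists of a finite set $X$, distinct elements $1,g \in X$, and a set $\Delta \subseteq X^3$ that contains $(x,1,x)$ and $(1,x,x)$ for all $x \in X$. We write triples as $t=(t_{12},t_{23},t_{13})$. A *solution* in a group $G$ is a map $\varphi \colon X \to G$ with $\varphi(t_{12})\varphi(t_{23}) = \varphi(t_{13})$ for all $t \in \Delta$. It is *separating* if $\varphi(g) \neq 1$.

It is undecidable whether a triangular system has a separating solution in a finite group. To see this, take $\Pi$ from Proposition 2.1 and a non-empty word $g$. Let $X$ consist of the empty word $1$, the generators, their inverses, and all prefixes of $g$ and of the relators. Besides the required triples, let $\Delta$ contain $(s,s^{-1},1)$ for generators $s$, $(p,s,ps)$ for letters $s$ with $p,ps \in X$, and $(p,1,1)$ for relators $p$. The solutions in $G$ then correspond to the homomorphisms $\Pi \to G$.

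Given a triangular system, let $t^0=(1,1,1)$ and $t^1=(g,1,g)$. We use the following labels:

- the *carriers* $u_1,u_2,u_3$, all $t \in \Delta$, all $w_{ij,x}$ with $ij \in \{12,23,13\}$ and $x \in X$, and $w_*$;
- the *checkers* $(u_i,w_{ij,x})$, $(u_j,w_{ij,x})$ and $(u_3,w_*)$;
- a symbol $\#$.

A triple $t$ is *adjacent* to $w_{ij,x}$ if $t_{ij}=x$, and adjacent to $w_*$ if $t \in \{t^0,t^1\}$. Each of these labels $w$ has an adjacent triple.

A node is *ordinary* if it is a carrier whose children are all checkers, or a checker $(u,w)$ with the children $u\,t\,w$ for some $t$ adjacent to $w$. Fix the checker $c^0 = (u_1,w_{12,1})$. Let $\mathcal{L}$ consist of the trees with root label $u_1$ such that:

- exactly one node is labelled $\#$, and it is a leaf;
- its parent is labelled $c^0$ and has the children $u_1\,t^0\,w_*\,\#$;
- all other nodes are ordinary.

This language is regular, and a tree automaton for it can be computed from the system.

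**Lemma 6.1.** *If the system has a separating solution $\varphi$ in a finite group, then a restricted DRA recognises $\mathcal{L}$.*

*Proof.* The automaton checks that the first tag is $u_1$ and that exactly one opening tag $\#$ occurs. It also checks that any two consecutive tags form one of the following pairs:

- $z\bar z$, $zc$, $\bar c c'$ and $\bar c\bar z$ for carriers $z$ and checkers $c,c'$;
- $cu$ and $\bar w \bar c$ for checkers $c=(u,w)$;
- $\bar u_i t$ for all $i$ and $t$, and $\bar t w$ for $t$ adjacent to $w$;
- $\bar w_* \#$, $\#\bar\#$ and $\bar\#\,\bar c^0$.

The trees that pass these checks are the trees of $\mathcal{L}$ and their variants in which the parent of $\#$ has the children $u_1\,t^1\,w_*\,\#$. To separate the two kinds, define

$$\lambda(u_1,t) = \varphi(t_{13}), \qquad \lambda(u_2,t) = \varphi(t_{23}), \qquad \lambda(u_3,t) = 1,$$
$$\lambda(t,w_{ij,x}) = \lambda(u_j,t)^{-1}, \qquad \lambda(t,w_*) = 1.$$

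For each checker $c=(u,w)$, the product $\gamma_c = \lambda(u,t)\lambda(t,w)$ is the same for all $t$ adjacent to $w$. It equals $\varphi(x)$ for $c=(u_i,w_{ij,x})$ and $1$ for the other checkers.

Give the pairs $\bar u t$, $\bar t w$ and $\bar w\bar c$ the weights $\lambda(u,t)$, $\lambda(t,w)$ and $\gamma_c^{-1}$, and give all other pairs the weight $1$. The weight of a word is the product of the weights of its consecutive pairs.

By induction, a subtree with only ordinary nodes has weight $1$. The subtree at the parent of $\#$ has weight $\lambda(u_1,t)\lambda(t,w_*)$, which is $1$ for $t=t^0$ and $\varphi(g)$ for $t=t^1$. Passing from a subtree that contains $\#$ to an ordinary parent conjugates the weight. The automaton therefore computes the total weight in its state and accepts iff it is $1$. ∎

**Lemma 6.2.** *If $\mathcal{L}$ is stackless, then the system has a separating solution in a finite group.*

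*Proof.* Fix a DRA for $\mathcal{L}$. Let $H$ be the monoid of encodings of forests whose roots are checkers and whose nodes are all ordinary. Let $\mathcal{C}$ consist of the pairs $(x,y)$ obtained by cutting a word of $H$ at a place where a checker tree could be inserted, that is, at the top level or directly below a carrier. Then $(H,\mathcal{C})$ is a context system. We apply Lemma 4.2 with $R = \{\kappa_0\,u_1\,x \mid (x,y) \in \mathcal{C}\}$ and obtain $P$, $K$ and $S$.

*Permutations.* Let $c=(u,w)$ be a checker and let $t$ be adjacent to $w$. By Lemma 4.2(2), $mP$ permutes $S$ in each of the following cases:

- $m \in H$ or $m = cu$, with $x = \varepsilon$;
- $m = \bar u t$, with $x = cu$;
- $m = \bar t w$, with $x = cu\bar u t$;
- $m = \bar w\bar c$, with $x = cu\bar u t\bar t w$.

We write $[m]$ for this permutation and compose from left to right. Since $[f][f'] = [fPf']$, the set $N = \{[f] \mid f \in H\}$ is a subgroup of $\mathrm{Sym}(S)$. Filling the three children of a checker with words of $H$ gives a word of $H$. Hence,

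$$[cu]\;n_1\;[\bar u t]\;n_2\;[\bar t w]\;n_3\;[\bar w\bar c] \in N \qquad \text{for all } n_1,n_2,n_3 \in N. \tag{$*$}$$

Compare $(*)$ for $n_1=n_2=n_3=1$ with $(*)$ for a single arbitrary $n_i$. This shows that $[cu]$, $[cu][\bar u t]$ and $[cu][\bar u t][\bar t w]$ normalise $N$. All four permutations $[m]$ in $(*)$ therefore lie in the normaliser of $N$ in $\mathrm{Sym}(S)$. Let $G$ be the quotient of this normaliser by $N$.

Let $\lambda(u,t)$ and $\lambda(t,w)$ be the classes of $[\bar u t]$ and $[\bar t w]$ in $G$. They are defined for all pairs $(u_i,t)$ and all adjacent pairs $(t,w)$, since each such pair occurs below some checker. From $(*)$, we get:

(†) For each checker $(u,w)$, the product $\lambda(u,t)\lambda(t,w)$ is the same for all $t$ adjacent to $w$.

*A solution.* Let $d_{ij}(t) = \lambda(u_i,t)\lambda(u_j,t)^{-1}$. Applying (†) to both checkers of $w_{ij,x}$ shows that $d_{ij}(t)$ depends only on $t_{ij}$. We write it as $\psi_{ij}(t_{ij})$. Then

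$$\psi_{12}(x)\,\psi_{23}(y) = \psi_{13}(z) \qquad \text{for all } (x,y,z) \in \Delta.$$

The triples $(x,1,x)$, $(1,y,y)$ and $(1,1,1)$ give

$$\psi_{12}(x) = \psi_{13}(x)\psi_{23}(1)^{-1}, \qquad \psi_{23}(y) = \psi_{12}(1)^{-1}\psi_{13}(y), \qquad \psi_{13}(1) = \psi_{12}(1)\psi_{23}(1).$$

Substituting, we obtain $\psi_{13}(x)\psi_{13}(1)^{-1}\psi_{13}(y) = \psi_{13}(z)$ for all $(x,y,z) \in \Delta$. Thus, $\varphi(x) = \psi_{13}(x)\psi_{13}(1)^{-1}$ is a solution in $G$.

*Separation.* Assume $\varphi(g)=1$. Then $d_{13}(t^0) = d_{13}(t^1)$. Multiplying the equation (†) for $(u_3,w_*)$ on the left by this element yields

$$\lambda(u_1,t^0)\lambda(t^0,w_*) = \lambda(u_1,t^1)\lambda(t^1,w_*).$$

So there is $f \in H$ with $[\bar u_1t^0][\bar t^0w_*][f] = [\bar u_1t^1][\bar t^1w_*]$. The words

$$v_0 = P\,c^0u_1\,P\,\bar u_1t^0\,P\,\bar t^0w_*\,P\,f\,P, \qquad v_1 = P\,c^0u_1\,P\,\bar u_1t^1\,P\,\bar t^1w_*\,P$$

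thus satisfy $\kappa v_0 = \kappa v_1$ for all $\kappa \in K$. Both have the profile $(0,2)$. By Lemma 4.2(3), there is $(x,y) \in \mathcal{C}$ such that the automaton gives the same answer on the two trees

$$u_1\,x\,v_i\,\bar w_*\,\#\,\bar\#\,\bar c^0\,y\,\bar u_1 \qquad (i = 0,1).$$

The first belongs to $\mathcal{L}$ and the second does not. This contradiction shows $\varphi(g) \neq 1$. ∎

From Lemmas 6.1 and 6.2, we obtain:

**Theorem 6.3.** *In the markup encoding, it is undecidable whether a regular tree language is stackless. It is also undecidable whether it is recognised by a restricted DRA.*

## 7 Related Work

The closest work is that of Barloy, Murlak and Paperman [2], who introduced both the model and its restricted variant. They also use one register per strongly connected component, in their case of a word automaton that reads branches. Their characterisations cover both encodings and arbitrary regular conditions on branches, but no conditions on the order of siblings. The two classes of languages are thus incomparable, and Theorem 5.3 does not subsume their results.

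Validation by finite automata was introduced by Segoufin and Vianu [13], who gave a characterisation for fully recursive DTDs. For such DTDs and the markup encoding, local validity is in essence the test performed by their local automaton. Theorem 5.3 shows that, once registers are available, applying this test in each component is optimal for every DTD. Segoufin and Sirangelo [12] brought finite groups into the study of finite-state validation and noted a connection with the word problem for finite groups. The group-valued weights in Lemma 6.1 follow their idea. For the term encoding, recognisability by finite automata is decidable by the work of Bárány, Löding and Serre [1].

The memory needed by general streaming algorithms on trees is studied in [6, 8]. The case $k=1$ of Lemma 5.2 is a standard fooling-set argument of the kind used there. As Section 3.2 shows, such arguments cannot handle the case $k \geq 2$. Our upper bounds in Theorem 5.4 use the familiar reduction of schema inclusion to inclusion of content models [10]. The recent work [5] addresses a different question about streamed trees, namely how early the answers to a query can be produced.

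Profiles come from Gutsfeld, Müller-Olm and Ohrem [7], where they serve to construct a decision procedure. Our observation points resemble their mumbling, but we use none of their theorems. Kopczyński [9] pads nested words in order to hide their structure from finite automata. Choosing a word with a smallest image is a standard device of finite semigroup theory, and closed invariant sets are standard in topological dynamics. Lemma 4.2 combines these devices so that they apply to the infinite configuration space of a DRA.

## 8 Conclusion

We characterised the DTDs that can be validated by depth-register automata, for both the markup and the term encoding. The characterisation is decidable, in polynomial time for the DTDs allowed by the XML standard, and it yields a restricted validator whenever any stackless validator exists. For arbitrary regular tree languages in the markup encoding, the corresponding question is undecidable. Both results follow from observing runs at pads and exchanging aligned words.

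We have proved the conjecture on restricted automata only for DTDs, and leave it open for regular tree languages in general. We also leave open whether stacklessness is decidable for XML Schema, and for regular tree languages in the term encoding.
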